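\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fD}{\mathfrak D}
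\newcommand{\ty}{\mathsf t}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\ba}{\mathbf a}
\newcommand{\nn}{\mathbf n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Triple product $p$-adic $L$-functions in every chamber]{Finite slope triple product $p$-adic $L$-functions over totally real fields in every Panchishkin chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field with $g$ primes above an arbitrary prime $p$. At each of them, the weights of three Hilbert modular forms may be balanced, or dominated by one of the three forms. In each of the resulting $4^g$ chambers we construct a square root triple product $p$-adic $L$-function for finite slope families, in all the weight variables. We give an explicit denominator, and show that there is no pole at any point of small slope. Molina treated the chambers with a single unbalanced prime, of degree one, for $p$ odd and unramified in $F$.
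\end{abstract}

\maketitle

\section{Introduction}

Triple product $p$-adic $L$-functions interpolate square roots of the central values $L(\frac12,\Pi_1\times\Pi_2\times\Pi_3)$ as three modular forms move in families. Their relation with diagonal cycles \cite{DR} has made them a basic tool in the study of the Birch and Swinnerton-Dyer conjecture. Over $\Q$ there are four of them, since the weights are either balanced or dominated by one of the forms. The balanced one was constructed by Greenberg--Seveso \cite{GS} and Hsieh \cite{Hs}. The unbalanced ones were constructed in \cite{HT,DR,Hs} for Hida families, and in \cite{AI,Mo,GPR} for finite slope families.

Over a totally real field $F$, each real place $\tau$ has its own \emph{type}. The type is $i\in\{1,2,3\}$ if $k_{i,\tau}$ is at least the sum of the two other weights, and it is $0$ if there is no such $i$. Group the real places according to the prime above $p$ that they induce. One expects a $p$-adic $L$-function in all the weight variables when the type is constant on each group. This is the Panchishkin condition for the tensor product of the three triangulations. We therefore call \emph{chamber} any map
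\[
\ty:\{\p\mid p\}\longrightarrow\{0,1,2,3\}.
\]

Barrera--Molina \cite{BM} (for ordinary families) and Molina \cite{Mo} (for finite slope families) treated the chambers where $\ty$ vanishes outside one prime $\p_0$, assuming that $F_{\p_0}=\Q_p$ and that $p$ is odd and unramified in $F$. The periods then live on a Shimura curve. In the related work of Kazi \cite{Ka} and Kazi--Loeffler \cite{KL} on twisted triple products they live on a modular curve. In this paper we treat all chambers and all primes. The period is now a cup product of three coherent cohomology classes on a quaternionic Shimura variety of arbitrary dimension \cite{Ha2}, and all three can have positive degree. To our knowledge, chambers in which two different families dominate had not been treated before, even in the ordinary case.

Our construction is a contour integral. We take the families in the higher Coleman theory of Boxer--Pilloni \cite{BP}, and write the cup product as a residue along a torus $|x_\tau|=r_\tau$ in Hodge--Tate coordinates. The integrand is a Rankin--Cohen bracket of $p$-adic order, truncated at a degree determined by the slopes. It depends on a splitting of the Hodge filtration. We show that the residues converge when Frobenius contracts both the torus and the splitting. This limit, in the spirit of Amice--V\'elu and Vishik, replaces the overconvergent projection of \cite{Ur,AI}.

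The bracket involves $p$-adic powers of the Gauss--Manin connection. From Graham--Pilloni--Rodrigues Jacinto \cite{GPR} we take the idea of viewing them as a functional calculus on the de Rham torsor. Graham--van Hoften--Howe \cite{GHH} extended this calculus to the ordinary locus of Shimura varieties of Hodge type. We need it on domains that are close to ordinary at one prime only, in varieties that need not be of Hodge type. We obtain it without integral models, by recovering the Serre--Tate discs of \cite{Kz} from the dynamics of Frobenius and from the geometric Sen operator, computed in \cite{RC}. At the balanced primes we use the kernel of \cite{GS,BM}.

\subsection{Main result}
Let $B$ be a quaternion algebra over $F$ that is split above $p$, and whose ramified real places are those of type $0$. By Prasad's dichotomy \cite{Pr}, the trilinear form of a triple in the chamber that is unramified at $p$ and has root number $+1$ lives on such an algebra. We leave aside the known case $B=\mathrm M_2(\Q)$ \cite{AI,GPR}.

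Let $\mu_1,\mu_2,\mu_3$ be finite slope families for $B$ (Definition \ref{d:family}) over a reduced affinoid algebra $A$, with weights $\bk_{i,\tau}\in A$. We only ask that the product of their central weights be trivial, so there are up to $3[F:\Q]+2$ variables. For $\p$ of type $i\neq0$ and $P\in\Sp A$, let $h_\p(P)$ be the slope at $\p$ of the dominant family $\mu_i$, and let $h_\p$ be its maximum on $\Sp A$. Put
\[
\fD=\prod_{\ty(\p)\neq0}\ \prod_{\tau\mid\p}\ \prod_{l\in\Z,\ 1\le l\le h_\p}(\bk_{\ty(\p),\tau}-1-l).
\]
A point $P$ of algebraic weight has \emph{small slope} if $h_\p(P)<k_{\ty(\p),\tau}-1$ whenever $\ty(\p)\ne0$ and $\tau\mid\p$.

At a classical point that is unramified at $p$, let $\alpha_{i,\p},\beta_{i,\p}$ be the eigenvalues of the operator $\sum_b\mat{\varpi_\p}b01$ on the Iwahori invariants of the $i$-th representation, where $\alpha_{i,\p}$ is the one selected by $\mu_i$. With $q_\p$ the norm of $\p$, put
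\[
\cE_\p(P)=\prod_{(\gamma_1,\gamma_2,\gamma_3)}\left(1-\gamma_1\gamma_2\gamma_3\,q_\p^{-2}\right),\qquad\gamma_i\in\{\alpha_{i,\p},\beta_{i,\p}\}.
\]
The product runs over the four choices with $\gamma_i=\beta_{i,\p}$ if $\ty(\p)=i\neq0$, and over the four choices with at least two $\beta$'s if $\ty(\p)=0$.

Our result is the following (see Definition \ref{d:L} and Theorem \ref{t:interpolation}).

\begin{thm}\label{t:main}
Let $F$ be any totally real field, $p$ any prime and $\ty$ any chamber, and let $B$ and the $\mu_i$ be as above. There exists $\cL_p^{\ty}(\mu_1,\mu_2,\mu_3)\in\fD^{-1}A$ with the following properties.
\begin{itemize}
\item[(i)] It extends analytically to every point of small slope.
\item[(ii)] Let $P$ be a classical point in the chamber $\ty$ that has small slope and is unramified at $p$. Then
\[
\cL_p^{\ty}(\mu_1,\mu_2,\mu_3)(P)=\Big(\prod_{\p\mid p}\cE_\p(P)\Big)\cdot I(P),
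\]
where $I(P)$ is the trilinear period \eqref{e:period} of the three forms of level prime to $p$ attached to $P$.
\end{itemize}
\end{thm}

By Ichino's formula \eqref{e:ichino}, $|I(P)|^2$ is the central value $L(\frac12,\Pi_1\times\Pi_2\times\Pi_3)$, up to Petersson norms, adjoint $L$-values and local integrals away from $p$. Note that $\fD=1$ when the dominant slopes are less than $1$.

In the chamber of \cite[Theorem 1.1]{Mo}, the families $\mu_1,\mu_2$ consist of overconvergent forms, and $\mu_3$ is Serre dual to such a family. It plays the role of the normalised Petersson product used there. We do not consider weights whose type varies among the places above one prime.

\section{Notations}

Fix an isomorphism $\C\cong\C_p$. Rigid spaces and affinoid algebras are over $\C_p$. A \emph{geometric point} is a rank one point with values in a complete algebraically closed extension of $\C_p$. Arguments by compactness take place on Berkovich spaces. We fix $\psi:\Q_p/\Z_p\cong\mu_{p^\infty}$, and use it to trivialise Tate twists.

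The set of embeddings of $F$ is $\Sigma=\coprod_\p\Sigma_\p$. Let $\Sigma_i$ be the union of the $\Sigma_\p$ with $\ty(\p)=i$. Put $S=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, $s_i=|\Sigma_i|$ and $s=|S|$. A prime is \emph{balanced} if its type is $0$, and \emph{unbalanced} otherwise. The indices $1,2,3$ of the families are read cyclically, so $3+1=1$ and $1-1=3$.

Let $\cO=\cO_F\otimes\Z_p$, with norm $\mathsf N$, and let $\fd$ generate its different. Let $\cO_0$ be the product of the balanced factors of $\cO$, and $\mathfrak r_0$ its radical. We view a uniformiser $\varpi_\p$ as an element of $\cO$ with component $1$ at the other primes. We normalise a valuation $v_\p$ of $\C_p$ by $v_\p(\tau(\varpi_\p))=1$ for $\tau\in\Sigma_\p$, and write $|\varpi_\p|=|\tau(\varpi_\p)|$. We put
\[
\nn(b)=\mat1b01,\qquad\bar\nn(c)=\mat10c1,\qquad\delta_\p=\diag(1,\varpi_\p),\qquad\av_\p=q_\p^{-1}\sum_{b\in\p^{-1}/\cO_\p}\nn(b).
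\]
At level $K_0(\p^l)$, the operators $U_\p$ and $U_\p^*$ are the double cosets of $\diag(\varpi_\p,1)$ and $\delta_\p$.

Let $\Omega$ be a compact open subset of a power of $\cO$, or of one of its factors, and let $e\geq1$. We write $\Omega^{(e)}$ for the union of the closed polydiscs of radius $|p|^e$ around the points $(\tau(a))_\tau$, $a\in\Omega$. A function on $\Omega$ is \emph{$e$-analytic} if it extends analytically to $\Omega^{(e)}$. For multi-indices, $|j|$ is the sum of the entries, $1_\p$ and $1_\tau$ are basis vectors, and $\underline1=(1,\dots,1)$.

\section{Quaternionic modular forms}

\subsection{The de Rham torsor}\label{ss:torsor}
Let $G=\Res_{F/\Q}B^\times$, and let $G^c$ be its quotient by the norm one torus of its centre. A splitting of $B$ at $p$ identifies $G_{\C_p}$ with $\GL_2^\Sigma$. Let $M\subset G^c$ be the subgroup of elements that are diagonal at all $\tau\in S$. Let $N$ and $\bar N$ be the upper and lower unipotent subgroups of $\GL_2^S$. For $\tau\in S$ let $\rho_\tau$ be the root $a_\tau/d_\tau$ of $M$, and put $\rho_S=\prod_\tau\rho_\tau$.

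Fix a neat level $K^p$ away from $p$. For a compact open $K'\subset G(\Q_p)$, let $X_{K'}$ be the minimal compactification of the Shimura variety of level $K^pK'$. It has dimension $s$. It has cusps only in the \emph{Hilbert case} $B=\mathrm M_2(F)$, and then $s\ge2$. Away from the cusps it carries an algebraic $\bar NM$-torsor $\cP_{K'}$ \cite[Ch.~III]{Mi}, with
\[
\cP_{K'}(\C)=G(\Q)\backslash\{g\in G^c(\C):g\bar NM\in(\C\smallsetminus\mathbb R)^S\}\times G(\A_f)/K^pK'.
\]
Let $\tilde X$ and $\tilde\cP$ be the limits over $K'$. We write $y\mapsto yg$ for the Hecke action of $G(\Q_p)$, and $y\mapsto y*b$ for the action of $\bar NM$. A function on a quasi-compact open subset of the tower means an analytic function coming from finite level, and $\|\cdot\|$ is the supremum norm.

Right translation by $\mathrm{Lie}\,G^c$ defines algebraic vector fields on $\cP_{K'}$ that commute with the Hecke action. For $\tau\in S$, let $D_\tau$, $E_\tau$ and $H_\tau$ be those given by $\mat0100$, $\mat0010$ and $\diag(1,-1)$. The $D_\tau$ are the partial Gauss--Manin operators. If $E_\tau f=0$ and $H_\tau f=kf$, the $\mathfrak{sl}_2$ relations give
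\begin{equation}\label{e:sl2}
E_\tau\,\phi(D)f=-(Z_\tau\partial_\tau^2\phi+k\,\partial_\tau\phi)(D)f
\end{equation}
for every polynomial $\phi$ in variables $(Z_\tau)_\tau$.

A representation $\cV$ of $M$ defines a vector bundle $[\cV]$. Its sections are the $M$-equivariant maps from $\cV$ to the $\bar N$-invariant functions on $\cP_{K'}$. In the Hilbert case we extend it over the cusps as the direct image of its subcanonical extension to a toroidal compactification. We have $[\rho_S]=\Omega^s$.

We recall the link with automorphic forms \cite{Ha1,Ha2}. A Cayley transform $g_0\in G^c(\C)$ gives a map $g\mapsto(g_\infty g_0,g_f)$ from $G(\Q)\backslash G(\A)$ to $\cP_{K'}(\C)$. Pull-back along it turns Dolbeault forms into functions on $G(\A)$, and $D_\tau$ into the Maass raising operator $\cR_\tau$. Let $\Phi$ be a vector valued cusp form of suitable weight that is antiholomorphic at $\Sigma_i$, so that $\cR_\tau\Phi=0$ for $\tau\in\Sigma_i$, and holomorphic at $S\smallsetminus\Sigma_i$. Then $\Phi$ defines a class in $H^{s_i}(X_{K'},[\cV])$, and cup products correspond to products of functions. Serre's trace, divided by the degree over a fixed level, is a $G(\Q_p)$-invariant functional $\tr$ on $\varinjlim H^s(X_{K'},\Omega^s)$. We scale it so that on functions invariant under the centre it is the Tamagawa integral over $\A_F^\times B^\times\backslash B_\A^\times$.

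\subsection{The Hodge--Tate period map}
We use the following facts from \cite{Sc2}, \cite[\S2]{CS} and \cite[\S4.4]{BP}. The Hodge--Tate comparison gives a map $\xi:\tilde\cP\to N\backslash G^c$, with coordinates in the completed structure sheaf $\hat\cO$, such that
\begin{equation}\label{e:xi}
\xi(yg*\bar nm)=m^{-1}\xi(y)\,g\qquad(g\in G(\Q_p),\ \bar n\in\bar N,\ m\in M).
\end{equation}
On the big cell we write $\xi=N\,\zeta\,\bar\nn(x)$, with $\zeta\in M$. Then $x=(x_\tau):\tilde X\to(\mathbb P^1)^S$ is the period map, and $\mat abcd$ sends $x$ to $(ax+c)/(bx+d)$. A \emph{box} is a subset of $\tilde X$ given by conditions $r'_\tau\le|x_\tau|\le r''_\tau$, where $r'_\tau=0$ is allowed. If the $r''_\tau$ are small enough, a box is affinoid at every level that stabilises it. We only use such boxes.

In the Hilbert case, let $X^{g}$ be the locus of potentially good reduction. It is quasi-compact, open and stable under the Hecke action. Outside it the reduction is toric, so $x\in\mathbb P^1(F\otimes\Q_p)$. In the other cases put $X^g=X$.

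For a smooth rigid space $Y$ there is a functorial linear map $\HT:H^1_{\text{pro\'et}}(Y,\hat\cO)\to H^0(Y,\Omega^1)$, which sends the Kummer class of a unit $u$ to $du/u$ \cite[\S3.3]{Sc1}. By \eqref{e:xi}, the cosets $\xi(y)^{-1}\subset G^c$ reduce the pro-\'etale $G^c(\hat\cO)$-torsor defined by the tower to an $N(\hat\cO)$-torsor on $\cP_{K'}$. Let $(\eta_\tau)_{\tau\in S}$ be its class. Let $\vartheta_\tau$ be the $1$-form that kills $\mathrm{Lie}\,\bar NM$ and satisfies $\vartheta_\tau(D_{\tau'})=\delta_{\tau\tau'}$. By \cite[Theorem 1.1.4]{RC}, the geometric Sen operator of the tower is the Kodaira--Spencer map, up to normalisation. In other words, $\HT(\eta_\tau)$ is a non-zero constant multiple of $\vartheta_\tau$. Multiplying $\xi$ by a constant central element of $M$ preserves \eqref{e:xi} and rescales these constants arbitrarily. We normalise $\xi$ so that
\begin{equation}\label{e:KS}
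\HT(\eta_\tau)=\tau(\fd)\,\vartheta_\tau\qquad(\tau\in S).
\end{equation}

\subsection{Residues}
A \emph{torus} is a box $\{|x_\tau|=r_\tau\text{ for all }\tau\in S\}$ with $r_\tau\notin|\tau(F_\p^\times)|$. Let $Z$ be the complement of the union of the open sets $\{|x_\tau|\ge r_\tau\}$. A section $\eta$ of $\Omega^s$ on the torus is a top degree \v Cech cochain for the resulting cover of $\{|x|\le r\}\smallsetminus Z$. It gives a class in $H^s_Z(\{|x|\le r\},\Omega^s)=H^s_Z(X_{K'},\Omega^s)$. We let $\Res(\eta)$ be the value of $\tr$ on its image in $H^s(X_{K'},\Omega^s)$. We order $S$ with $\Sigma_1<\Sigma_2<\Sigma_3$, and choose signs so that cup products of such \v Cech classes for $\Sigma_1,\Sigma_2,\Sigma_3$ are given by products of sections.

\begin{lemma}\label{l:res}
At each level, $\Res$ is continuous. It is invariant under every $g\in G(\Q_p)$ that carries each of the sets $\{|x_\tau|\le r_\tau\}$ and $\{|x_\tau|\ge r_\tau\}$ to a set of the same form. Suppose that $\eta$ extends to the box where one condition $|x_\tau|=r_\tau$ is replaced by $r'_\tau\le|x_\tau|\le r_\tau$. If $r'_\tau=0$ then $\Res(\eta)=0$. Otherwise the residues along the two boundary tori agree. Such a box lies in $X^g$.
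\end{lemma}

\begin{proof}
The \v Cech coboundaries of a finite affinoid cover of $X_{K'}$ are closed, because the cohomology is finite dimensional. This gives continuity. Invariance follows from that of $\tr$. If $r'_\tau=0$, then $\eta$ is a coboundary. If $r'_\tau>0$, the extension defines a class with the smaller support. Excision turns it into the class of the inner torus, and enlarging the support turns it into the class of the outer one. Finally, in the Hilbert case $s\geq2$, so some other coordinate satisfies $|x_{\tau'}|=r_{\tau'}$. Hence $x$ is not rational on the box.
\end{proof}

\section{Overconvergent families of modular forms}

\subsection{Weights and modular sheaves}
For $i=1,2,3$ let $\kappa'_i,\kappa''_i:\cO^\times\to A^\times$ be continuous characters such that $\kappa_i'\kappa_i''=\nu_i\circ\mathsf N$ for a character $\nu_i$ of $\Z_p^\times$. We assume that
\[
\textstyle\prod_i\kappa_i'\kappa_i''=1.
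\]
Define $\bk_{i,\tau}\in A$ by requiring that the $\tau$-component of the derivative of $\kappa_i'/\kappa_i''$ be
\[
\bk_{i,\tau}-2\ \text{ for }\tau\in\Sigma_0,\qquad 2-\bk_{i,\tau}\ \text{ for }\tau\in\Sigma_i,\qquad\bk_{i,\tau}\ \text{ otherwise}.
\]
Choose a large $e$ such that all these characters are $e$-analytic. For $\p$ balanced put $K_\p=K_0(\p)$. For $\p$ unbalanced and $\tau\in\Sigma_\p$ put $K_\p=K_0(p^e\p)$ and $r_\tau=|p|^e|\varpi_\p|^{1/2}$. Let $K=\prod K_\p$ and $\cU=\{|x_\tau|\le r_\tau\text{ for all }\tau\}$.

Let $\MM\subset M$ be the image of the $e$-thickening of the product of the balanced $K_\p$ and of the diagonal tori of the unbalanced $K_\p$. By \eqref{e:xi}, the set
\[
\cW=\{y\in\tilde\cP|_\cU:\zeta(y)\in\MM\}
\]
is open and $K$-stable. It descends to an $\bar N\MM$-torsor at level $K$.

Let $\cV_i$ be the Banach $A$-module of $e$-analytic functions $v(w)$ of a row vector $w$ that are homogeneous of degree $\kappa_i'/\kappa_i''$. Here $w\in\cO_0^\times\times\cO_0$ for $i=1,2$, and $w\in\mathfrak r_0\times\cO_0^\times$ for $i=3$. The balanced factors of $\MM$ act by $(gv)(w)=\kappa_i''(\det g)\,v(wg)$. The unbalanced ones act by the character $\diag(a,d)\mapsto\kappa_i'(a)\kappa''_i(d)$. The centre acts through $\nu_i\circ\mathsf N$, so this is an action of $\MM$. Using $\cW$, we define a sheaf $[\cV_i]$ on $\cU/K$ as in \S\ref{ss:torsor}, with bounded $A$-linear equivariant maps as sections.

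\subsection{Cohomology with supports}
Fix $i$. For radii $r'\le r''\le r$ indexed by $\Sigma_i$, let $Z_i(r')$ be the complement of $\bigcup_{\tau\in\Sigma_i}\{|x_\tau|\ge r'_\tau\}$. Let $\cU_i[r',r'']\subset\cU$ be the box where $r'_\tau\le|x_\tau|\le r_\tau''$ for all $\tau\in\Sigma_i$. A section on this box is \emph{negligible} if it is a sum $\sum_{\tau\in\Sigma_i}f_\tau$, where $f_\tau$ extends to the box obtained by dropping the lower bound on $|x_\tau|$. We write $f\sim f'$ if $f-f'$ is negligible.

\begin{lemma}\label{l:cech}
At any level $K'\subset K$ that stabilises these sets,
\[
H^{s_i}_{Z_i(r')}(\cU/K',[\cV_i])=\Gamma(\cU_i[r',r'']/K',[\cV_i])/\!\sim .
\]
\end{lemma}

\begin{proof}
By excision we may replace $\cU$ by $\cU_i[0,r'']$. The claim then follows from the \v Cech complex, once we know that $[\cV_i]$ is acyclic on boxes. In the Hilbert case it is a coherent sheaf on the product with $\Sp A$. Otherwise, the section $\zeta=1$ of the smooth affine torsor $\tilde\cP/\bar N$ can be approximated at finite level. So $\cW/\bar N$ is trivial over a finite \'etale Galois cover of the box. There the sheaf is the sheaf of bounded families in $\cO\hat\otimes A$, indexed by an orthonormal basis of $\cV_i$. It is acyclic by Tate's theorem, and we take invariants.
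\end{proof}

Put $\mathbf H_i=H^{s_i}_{Z_i(r)}(\cU/K,[\cV_i])$. For an unbalanced $\p$, define the Frobenius $\varphi_\p(y)=y\delta_\p*\delta_\p$ on $\tilde\cP$. It commutes with $M$, and for all $\tau\in S$ we have
\begin{equation}\label{e:frob}
\varphi_\p^*\zeta=\zeta,\qquad\varphi_\p^*x_\tau=\frac{x_\tau}{\tau(\varpi_\p)},\qquad D_\tau\varphi_\p^*=\tau(\varpi_\p)\varphi_\p^*D_\tau,\qquad E_\tau\varphi_\p^*=\tau(\varpi_\p)^{-1}\varphi_\p^*E_\tau.
\end{equation}
For a multi-index $n=(n_\p)$ on the unbalanced primes, put $\varphi^n=\prod\varphi_\p^{n_\p}$. Let $K_n\subset K$ be obtained by replacing $K_\p$ with $K_0(p^e\p^{1+n_\p})$. It stabilises $\cU_n=\{|x_\tau|\le r_\tau|\varpi_\p|^{n_\p}\}$, and $\cU_n/K_n\to\cU/K$ is an open immersion.

The Hecke operators $T_{i,\p}$ on $\mathbf H_i$ are the following.
\begin{itemize}
\item If $\ty(\p)=i$, apply $\varphi_\p^*$, enlarge the support back to $Z_i(r)$, and take the trace from $K_{1_\p}$ to $K$.
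\item If $\ty(\p)\ne0,i$, then $T_{i,\p}=(\varphi_\p^*)^{-1}\av_\p$.
\item If $\ty(\p)=0$, let $g_b=\mat{\varpi_\p}b01$ for $i=1,2$ and $g_b=\mat10{\varpi_\p b}{\varpi_\p}$ for $i=3$. Put $v_b(w)=v(w\,\varpi_\p g_b^{-1})$. Then $T_{i,\p}f$ is determined by
\[
(T_{i,\p}f)(v)(y)=\textstyle\sum_{b\bmod\p}f(v_b)(yg_b*g_b)\qquad\text{whenever }\zeta(y)=1.
\]
\end{itemize}

\begin{defi}\label{d:family}
A \emph{finite slope family} is a class $\mu_i\in\mathbf H_i$ such that $T_{i,\p}\mu_i=\ba_{i,\p}\mu_i$, with $\ba_{i,\p}\in A^\times$, for all $\p\mid p$. For $\ty(\p)=i$ we put $h_\p(P)=v_\p(\ba_{i,\p}(P))$.
\end{defi}

\subsection{Classical points}
Let $P\in\Sp A$ be a point where all the $\kappa_i',\kappa_i''$ are algebraic, with weights $k_{i,\tau}\ge1$. It lies \emph{in the chamber} if every $\tau\in\Sigma_\p$ has type $\ty(\p)$. The polynomials in the fibre of $\cV_i$ then form a representation $\cV_i^\alg$ of $M$. By restriction, a section $f$ of $[\cV_i]$ gives a section $f^\alg$ of $[\cV_i^\alg]$, and $\mu_i$ gives a class $\mu_i^\alg$.

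The operators $T_{i,\p}$ also act on the cohomology of $[\cV_i^\alg]$ on $X_K$. Up to a scalar and a central element, $T_{i,\p}$ is $U_\p^*$ if $\ty(\p)=i$, or if $\ty(\p)=0$ and $i=3$. In the other cases it is $U_\p$.

\begin{defi}\label{d:classical}
The point $P$ is \emph{classical} if the following holds. Each $\mu_i^\alg$ is the restriction of a class $\mu_i'\in H^{s_i}_{Z_i(r)}(X_K,[\cV_i^\alg])$. The image of $\mu'_i$ in $H^{s_i}(X_K,[\cV_i^\alg])$ is the class of a non-zero form $\Phi_i$, as in \S\ref{ss:torsor}, in an infinite dimensional cuspidal representation $\pi_i$. This form satisfies $T_{i,\p}\Phi_i=\ba_{i,\p}(P)\Phi_i$. Finally, the product of the central characters of the $\pi_i$ is trivial.
\end{defi}

We write $\alpha_{i,\p}$ for the eigenvalue of $U_\p$ or $U_\p^*$ on $\Phi_i$, and $\Pi_i$ for the transfer of $\pi_i$ to $\GL_2$.

\begin{rmk}
Up to Atkin--Lehner conjugation, the finite slope part of $\mathbf H_i$ is the locally analytic overconvergent cohomology of \cite[\S6]{BP} for the Weyl element determined by $\Sigma_i$. So our families are the eigenclasses over the eigenvariety of \cite{BP}. The Bruhat spectral sequence and the slope bounds behind the classicality theorem \cite[\S1.3]{BP} show that the two maps in Definition \ref{d:classical} are isomorphisms on the strongly small slope parts. Hence the conditions on each $\mu_i$ hold for a cuspidal Hecke eigenfamily as soon as the weights are large compared with the slopes. This provides the classical points, but it is not used in the proofs.
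\end{rmk}

\section{Nearly overconvergent modular forms}

\subsection{Splittings of the Hodge filtration}

\begin{lemma}
For each $\tau\in S$ there is a $K$-invariant function $u_\tau$ on $\tilde\cP|_\cU$, of weight $\rho_\tau$ under $M$, with $E_{\tau'}u_\tau=\delta_{\tau\tau'}$.
\end{lemma}

\begin{proof}
The functions of weight $\rho_\tau$ killed by $E_\tau^2$ and by the other $E_{\tau'}$ form a vector bundle, which $E_\tau$ maps onto the structure sheaf. In the Hilbert case its direct image on $X_K$ is coherent, since the cusps have codimension at least $2$. The map is still onto at the cusps, because the function $\mat abcd\mapsto c_\tau/d_\tau$ is left invariant under upper triangular matrices. We lift the section $1$ over the affinoid $\cU/K$.
\end{proof}

Let $\cW^g$ be the part of $\cW$ over $X^g$. For $\q$ unbalanced, the function $\tau(\varpi_\q)\varphi_\q^*u_\tau-u_\tau$ is $\bar N$-invariant by \eqref{e:frob}. So it is bounded on $\varphi_\q^{-1}\cW^g$. Choose $R\in p^{\Z}$ such that all these functions are bounded by $|p|^2R$. For $\tau\in\Sigma_\p$ put
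\[
u_{\tau,n}=\tau(\varpi_\p)^{n_\p}(\varphi_\p^{n_\p})^*u_\tau,\qquad R_{\tau,n}=R\,|\varpi_\p|^{n_\p}.
\]
These depend only on $n_\p$, and $u_{\tau,n}$ has the same properties as $u_\tau$ over $\cU_n/K_n$. On $\varphi^{-n-1_\q}\cW^g$ we have
\begin{equation}\label{e:u}
|\tau(\varpi_\q)\varphi_\q^*u_{\tau,n}-u_{\tau,n}|\le|p|^2R_{\tau,n}.
\end{equation}
Let $W=\{y\in\cW^g:|u_\tau|\le R\text{ for all }\tau\}$ and $W_n=\varphi^{-n}W$. By \eqref{e:u} and induction on $n$,
\[
W_n=\{y\in\cW^g|_{\cU_n}:|u_{\tau,n}|\le R_{\tau,n}\text{ for all }\tau\}.
\]
These sets are quasi-compact, decrease with $n$, and are stable under $K_n$ and $\MM$. We view $W_n/K_n$ as an open subset of $W/K$. Then $\varphi_\q$ induces a finite \'etale map $W_{1_\q}/K_{1_\q}\to W/K$. As in \cite{GPR}, the functions on these domains are our nearly overconvergent forms.

Let $\sigma_n(y)=y*\bar\nn\big((-u_{\tau,n}(y))_\tau\big)$ be the projection to the splitting $u_{\tau,n}=0$. Suppose that $n-\underline1\le n'\le n$. By \eqref{e:u},
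\begin{equation}\label{e:sigma}
|u_{\tau,n}(\sigma_{n'}y)|\le|p|\,R_{\tau,n}\qquad(y\in W_n).
\end{equation}
In particular $\sigma_{n'}$ maps $W_n$ to itself. If a function $f$ has weight $\rho_S$ under $\MM$, then $\sigma_{n'}^*f$ is a section of $\Omega^s$.

\subsection{Serre--Tate discs}\label{ss:ST}
In this subsection and the next we fix an unbalanced prime $\p$ and drop it from $\varphi$, $\varpi$ and $\delta$. The place $\tau$ runs over $\Sigma_\p$, and an integer subscript $n$ stands for $n1_\p$.

Let $\cG$ be the rigid group of continuous characters of the additive group $\cO_\p$. Writing $d\chi=\sum_\tau z_\tau(\chi)\,\tau$ gives \'etale coordinates on $\cG$. Put $[\varpi]\chi=\chi(\varpi\,\cdot)$, and $\psi_b(a)=\psi(\Tr(ab/\fd))$ for $b\in F_\p/\cO_\p$. For small $\varepsilon$, the exponential identifies the polydisc $\DD=\{|z_\tau|\le\varepsilon\}$ with an open subgroup of $\cG$. The groups $\cG_l=[\varpi^l]^{-1}\DD$ exhaust $\cG$. The map $[\varpi^l]:\cG_l\to\DD$ is an $\cO_\p/\p^l$-torsor, with $b$ acting through $\psi_{b/\varpi^l}$. The class $c_\cG\in H^1(\DD,\cO_\p)$ of this tower is characterised by the following property:
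\begin{equation}\label{e:kummer}
\Tr(a\,c_\cG/\fd)\text{ is the Kummer class of }\exp\big(\textstyle\sum_\tau\tau(a)z_\tau\big)\text{ for all }a\in\cO_\p.
\end{equation}

A \emph{$\p$-domain} is a quasi-compact open $Y\subset W$ that is stable under $K_\p$ and $\MM$ and satisfies $\varphi^{-1}Y=Y\cap\varphi^{-1}W$. The examples we need are the $W_n$ with $n_\p=0$, cut by inequalities on the $|x_{\tau'}|$ for $\tau'\notin\Sigma_\p$. Fix such a $Y$, and a level $K'\subset K$ that contains $K_\p$ and stabilises $Y$. Put $Y_n=\varphi^{-n}Y$ and $K'_n=K'\cap K_n$.

On any affinoid, $\exp(\sum z_\tau D_\tau)$ converges for small $z$ to an automorphism close to the identity. By quasi-compactness we can choose $\varepsilon$ so that this flow is defined on $Y/K'$ for $z\in\DD^+=p^{-1}\DD$, and preserves finitely many given quasi-compact open subsets. We include $Y_1/K_1'$ among them. Let $\gamma_y:\DD^+\to Y/K'$ be the orbit of a geometric point $y$. For $y\in Y_1$, \eqref{e:frob} gives
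\begin{equation}\label{e:flow}
\varphi\circ\gamma_y=\gamma_{\varphi y}\circ[\varpi].
\end{equation}
By induction, the flow preserves every $Y_n/K_n'$.

\begin{prop}\label{p:disc}
For every $l$ there is $n\ge l$ with the following property. For each geometric point $y$ of $Y_n$ with $\zeta(y)=1$, there is a morphism $\Gamma_y:\cG_l\to Y_l/K_l'$ such that
\[
\varphi^l\circ\Gamma_y=\gamma_{\varphi^ly}\circ[\varpi^l],\qquad\Gamma_y(\psi_b)=y\,\nn(b)\quad(b\in\p^{-l}/\cO_\p).
\]
In particular $\Gamma_y$ carries $\partial/\partial z_\tau$ to $D_\tau$.
\end{prop}

\begin{proof}
We first compute the tower over $\gamma_y$ for $y\in Y_\infty=\bigcap_nY_n$, and then spread out.

\emph{Step 1: the monodromy is unipotent.} The map $\gamma_y$ factors through every $Y_n/K_n'$. So the pull-back of the tower reduces to a torsor $\tilde\DD_y\subset\DD^+\times Y_\infty$ under the image of $\bigcap K_n'$, with base point $y$. The coordinates $x_\tau$ vanish on it. Its monodromy in $\mathrm{PGL}_2(F_\p)$ has the form $\mat{\chi_y}{c}01$, with $\chi_y:\pi_1(\DD^+,0)\to\cO_\p^\times$.

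The map $\varphi^n$ sends $\tilde\DD_y$ to $\tilde\DD_{\varphi^ny}$ above $[\varpi^n]$, and conjugation by $\delta$ preserves diagonal entries. Hence $\chi_y=\chi_{\varphi^ny}\circ[\varpi^n]_*$. Now a unit $u$ on $\DD^+$ with $u(0)=1$ satisfies $|u-1|\le|\varpi|^n$ on $[\varpi^n]\DD^+$. By Kummer theory, all abelian covers of $\DD^+$ of a given exponent split over $[\varpi^n]\DD^+$ once $n$ is large. Therefore $\chi_y=1$, and $c$ is a class in $H^1(\DD^+,\cO_\p)$.

\emph{Step 2: the class $c$.} On the subtorsor through $y$ on which $\chi_y$ is trivialised, the function $\rho_\tau(\zeta)$ is invariant, by \eqref{e:xi}. It descends to an analytic function $\lambda_y$ on $\DD^+$ of absolute value $1$. By \eqref{e:frob} we have $\lambda_y=\lambda_{\varphi^ny}\circ[\varpi^n]$. So $|\lambda_y-\lambda_y(0)|\le|\varpi|^n$ for all $n$, and $\lambda_y$ is constant.

Assume from now on that $\zeta(y)=1$. Then the $\tau$-component of $\xi$ in $N\backslash\mathrm{PGL}_2$ is the trivial coset on this subtorsor. Thus $\gamma_y^*\eta_\tau=\tau(c)$. As $\gamma_y^*\vartheta_\tau=dz_\tau$, formula \eqref{e:KS} gives
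\[
\HT\big(\Tr(ac/\fd)\big)=\textstyle\sum_\tau\tau(a)\,dz_\tau\qquad(a\in\cO_\p).
\]
A class in $H^1(\DD^+,\Z_p)$ is given by units $u_j$ with $u_{j+1}=u_jv_j^{p^j}$ and $u_j(0)=v_j(0)=1$. On $\DD$ we have $|v_j-1|\le|p|$. So the $u_j$ converge there to a unit $u$, and the class restricts to the Kummer class of $u$. For the class $\Tr(ac/\fd)$ we get $du/u=\sum\tau(a)dz_\tau$, hence $u=\exp(\sum\tau(a)z_\tau)$. By \eqref{e:kummer}, $c|_\DD=c_\cG$.

\emph{Step 3: spreading out.} Let $K''=\delta^{-l}K_l'\delta^l$. This is the subgroup of $K'$ whose upper right entry at $\p$ lies in $\p^l$. Call $y\in Y$ \emph{good} if $\gamma_y\circ[\varpi^l]$ lifts to a map $\cG_l\to Y/K''$ that sends $\psi_{b/\varpi^l}$ to $y\,\nn(b)$ for all $b\in\cO_\p$. By Step 2, the points of $Y_\infty$ with $\zeta=1$ are good.

Goodness depends only on the image of $y$ at some finite level. It says that a given section of a finite \'etale cover extends from $\{y\}\times\cG[\varpi^l]$ to $\{y\}\times\cG_l$. The extension is unique, because $\cG[\varpi^l]$ meets every component of $\cG_l$. So it is defined over the completed residue field of $y$. A section of a finite \'etale cover over a compact fibre extends to a neighbourhood of that fibre. Hence goodness is an open condition.

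The compact sets $Y_n\cap\{\zeta=1\}$ decrease to $Y_\infty\cap\{\zeta=1\}$. So one of them, say for $n=n_1$, consists of good points. Take $n=n_1+l$. We define $\Gamma_y$ as the lift attached to $\varphi^ly$, followed by $\varphi^{-l}:Y/K''\cong Y_l/K_l'$.
\end{proof}

\subsection{Iterations of the Gauss--Manin operator}

\begin{prop}\label{p:calculus}
Let $Y$ and $K'$ be as above. There are $n\geq1$ and $C>0$ such that
\[
\|\phi(D)f\|_{Y_n}\le C\,\|\phi\|_{\cO_\p^{(e)}}\|f\|_Y
\]
for all $f\in\cO(Y/K')$ and all polynomials $\phi$ in $(Z_\tau)_{\tau\in\Sigma_\p}$. Hence $\phi(D)f\in\cO(Y_n/K_n')$ is defined by continuity for every $e$-analytic function $\phi$ on $\cO_\p$. The characteristic function of $\p$ acts as $\av_\p$.
\end{prop}

\begin{proof}
A $\Z_p$-basis $(a_\nu)$ of $\cO_\p$ gives coordinates $t_\nu=\chi(a_\nu)-1$ on $\cG$, and Mahler coefficients $\phi_j$ for functions on $\cO_\p$. By Amice's theorem \cite{Am}, there are $C$ and $\varrho_0<1$ with $|\phi_j|\le C\varrho_0^{|j|}\|\phi\|$ for all $e$-analytic $\phi$. Choose $\varrho\in(\varrho_0,1)$, then $l$ with $\{|t_\nu|\le\varrho\}\subset\cG_l$, and then $n$ as in Proposition \ref{p:disc}.

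Let $y\in Y_n$ with $\zeta(y)=1$. Write $f\circ\Gamma_y=\sum_jf_jt^j$, so that $|f_j|\le\varrho^{-|j|}\|f\circ\Gamma_y\|$. For a polynomial $\phi$ and for $b\in\p^{-1}$, Proposition \ref{p:disc} gives
\begin{equation}\label{e:mahler}
\textstyle\sum_j\phi_jf_j=(\phi(D)f)(y),\qquad\sum_j(\psi_b)_jf_j=f(y\,\nn(b)).
\end{equation}
This proves the bound at $y$. It also proves the last assertion at $y$, since the characteristic function of $\p$ is the average of the $\psi_b$.

Any geometric point of $Y_n$ has the form $y*m$, with $\zeta(y)=1$ and $m\in\MM$. We have
\begin{equation}\label{e:weight}
m*\phi(D)f=\phi\big((\rho_\tau(m)D_\tau)_\tau\big)(m*f),
\end{equation}
and $(\rho_\tau(m))_\tau$ preserves $\cO_\p^{(e)}$ and $\p^{(e)}$. So both statements hold at all points. Finally, the polydiscs of $\cO_\p^{(e)}$ have disjoint projections to each coordinate line. By Runge's theorem, the polynomials are dense among the $e$-analytic functions.
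\end{proof}

By continuity, \eqref{e:sl2} and \eqref{e:weight} hold for $e$-analytic $\phi$. For the same reason $\phi(D)$ commutes with restriction, with all the $D_{\tau'}$, and with the vector fields, Frobenius maps and Hecke translations at the other primes. All of this extends to coefficients in $A$, and to sections of $[\cV_i]$.

\subsection{Growth of the residues}
Let $\Theta\subset W$ be the part above the torus of radii $r$. Put $\Theta_n=\varphi^{-n}\Theta\subset W_n$ and $d_n=[\GL_2(\cO):K_n]$. We view a top form on the corresponding torus as a function on $\Theta_n$.

\begin{prop}\label{p:growth}
For every real $\Lambda>1$ there is $C_\Lambda$ such that $|d_n\Res(\eta)|\le C_\Lambda\Lambda^{|n|}\|\eta\|$ for all $n$ and all $K_n$-invariant top forms $\eta$ on $\Theta_n$.
\end{prop}

\begin{proof}
For $n=0$ this is Lemma \ref{l:res}. Suppose that $n_\p\ge1$, and put $n'=n-1_\p$. The operator $\av_\p$ is the average over $\delta_\p K_{n'}\delta_\p^{-1}/K_n$. So $\av_\p\eta=\varphi_\p^*\eta'$ for a $K_{n'}$-invariant form $\eta'$ on $\Theta_{n'}$. By Lemma \ref{l:res},
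\[
\Res(\eta)=\Res(\av_\p\eta)=\rho_S(\delta_\p)\Res(\eta').
\]
Since $|\rho_S(\delta_\p)|=|q_\p|^{-1}$, we get $|d_n\Res\eta|=|d_{n'}\Res\eta'|$. Moreover $\|\eta'\|=\|\av_\p\eta\|\le|q_\p|^{-1}\|\eta\|$. It remains to show that $\|\av_\p\eta\|\le\Lambda\|\eta\|$ for large $n_\p$, uniformly in the other entries of $n$.

Apply \S\ref{ss:ST} to $Y=W$, with a flow that preserves $\Theta/K$ and all the $W_{1_\q}/K_{1_\q}$. This flow commutes with $\varphi_\q$ for $\q\neq\p$, and satisfies \eqref{e:flow}. So it preserves every $\Theta_n/K_n$. By the first identity of Proposition \ref{p:disc}, $\Gamma_y$ takes values in $\Theta_n/K_n$ whenever $y\in\Theta_n$. Let $\phi$ be the characteristic function of $\p$. For $n_\p$ large in terms of $\varrho$, formula \eqref{e:mahler} gives
\[
\|\av_\p\eta\|\le\|\eta\|\cdot\sup_j|\phi_j|\varrho^{-|j|}.
\]
The $|\phi_j|$ are at most $1$ and decay exponentially. So the supremum is at most $\Lambda$ when $\varrho$ is close to $1$.
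\end{proof}

\section{Triple products and $p$-adic $L$-functions}

\subsection{Truncated triple products}
On $\cO_0^\times$ consider the characters $\mm_i=\kappa_i''\kappa'_{i+1}\kappa'_{i+2}$. Following \cite{GS,BM}, put
\[
\Delta(w_1,w_2,w_3)=\mm_1(w_2\wedge w_3)\,\mm_2(w_1\wedge w_3)\,\mm_3(w_1\wedge w_2).
\]
The first two determinants are units, and we extend $\mm_3$ by zero. We have $\mm_{i+1}\mm_{i+2}=\kappa'_i/\kappa_i''$ and $\prod_i\mm_i\kappa_i''=1$. So $\Delta$ lies in $\cV_1\hat\otimes\cV_2\hat\otimes\cV_3$, and it is invariant under the balanced factors of $\MM$.

Let $\p$ be of type $i\ne0$. On $\cO_\p^\times$ consider $\mm=\mathsf N\cdot(\kappa_1'\kappa_2'\kappa_3')^{-1}$. Its derivative has components
\[
\mm_\tau=\tfrac12(\bk_{i,\tau}-\bk_{i+1,\tau}-\bk_{i+2,\tau}).
\]
For $j\in\N^S$, let $\phi_{\p,j}$ be the function $\mm(Z)\prod_{\tau\in\Sigma_\p}Z_\tau^{-j_\tau}$, extended by zero outside the units. Put
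\[
D_i^{\mm-j}=\prod_{\ty(\p)=i}\phi_{\p,j}(D),\qquad D_i^j=\prod_{\tau\in\Sigma_i}D_\tau^{j_\tau}.
\]
The first operator is defined by applying Proposition \ref{p:calculus} at one prime after another.

For each unbalanced $\p$, let $c_\p=(c_{\p,j})_{j\in\N^{\Sigma_\p}}$ be a finitely supported system in $A$. For sections $f_i$ of $[\cV_i]$, define
\[
\cB_c(f_1,f_2,f_3)=\sum_{j\in\N^S}\Big(\prod_\p c_{\p,j_\p}\Big)\Big(D_1^jD_3^{\mm-j}f_1\otimes D_2^jD_1^{\mm-j}f_2\otimes D_3^jD_2^{\mm-j}f_3\Big)(\Delta).
\]
By \eqref{e:weight}, this function has weight $\rho_S$ under $\MM$.

Let $\p$ be of type $i$ and $\tau\in\Sigma_\p$. The operator $H_\tau$ acts by $2-\bk_{i,\tau}$ on $f_i$, and by $\bk_{i+1,\tau}$ on $f_{i+1}$. By \eqref{e:sl2}, $E_\tau\cB_c$ is given by the same sum, with $D_i^{\mm-j}$ replaced by $D_i^{\mm-j-1_\tau}$ and with $c_{\p,j}$ replaced by
\begin{equation}\label{e:defect}
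(j_\tau+1)(\bk_{i,\tau}-2-j_\tau)\,c_{\p,j+1_\tau}-(\mm_\tau-j_\tau)(\bk_{i+1,\tau}+\mm_\tau-1-j_\tau)\,c_{\p,j}.
\end{equation}
Put $J_\p=\max(0,\lfloor h_\p\rfloor)$. We call $c_\p$ \emph{admissible} if \eqref{e:defect} vanishes for all $\tau\in\Sigma_\p$ and all $|j|<J_\p$. The basic example is the truncated Rankin--Cohen system
\begin{equation}\label{e:RC}
c^{\rm RC}_{\p,j}=\prod_{\tau\in\Sigma_\p}\binom{\mm_\tau}{j_\tau}\binom{\bk_{i+1,\tau}+\mm_\tau-1}{j_\tau}\binom{\bk_{i,\tau}-2}{j_\tau}^{-1}\qquad(|j|\le J_\p),
\end{equation}
extended by zero. After multiplication by the factor $\fD_\p$ of $\fD$ at $\p$, it has entries in $A$ and is admissible.

\subsection{The triple product $p$-adic $L$-function}
By Lemma \ref{l:cech}, $\mu_i$ is represented by a $K$-invariant section $f_i$ on $\cU_i[r,r]$. For any section $f$ of $[\cV_i]$ put
\[
f_{(n)}=\prod_{\ty(\p)=i}(\ba_{i,\p}^{-1}\varphi_\p^*)^{n_\p}f.
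\]
The operator $D_{i-1}^{\mm-j}$ commutes with $f\mapsto f_{(n)}$, because the two act at different primes. So we only need Proposition \ref{p:calculus} for the $f_i$ themselves, and for finitely many auxiliary sections chosen in the next proof. Hence there is $n^0\geq\underline1$ such that
\[
\cB_n=\cB_c(f_{1,(n)},f_{2,(n)},f_{3,(n)})
\]
is a $K_n$-invariant function on $\Theta_n$ for all $n\ge n^0$. We put
\[
L_n(c)=d_n\Res(\sigma_n^*\cB_n)\in A.
\]

\begin{lemma}\label{l:depth}
If $n^0\le n'\le n\le n'+\underline1$, then $d_n\Res(\sigma_{n'}^*\cB_n)=L_{n'}(c)$.
\end{lemma}

\begin{proof}
We compare $n$ and $n+1_\p$, both in the given range, for $\p$ of type $i$. Let $r'$ be obtained from $r$ by multiplying the radii at $\Sigma_\p$ by $|\varpi_\p|$. By Lemma \ref{l:cech}, the class $\ba_{i,\p}^{-1}\varphi_\p^*\mu_i$ is represented by a $K_{1_\p}$-invariant section $g$ on $\cU_i[r',r]$. This choice and the equation $T_{i,\p}\mu_i=\ba_{i,\p}\mu_i$ mean that
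\[
g\sim\ba_{i,\p}^{-1}\varphi_\p^*f_i\ \text{ on }\cU_i[r',r'],\qquad\sum_{k\in K/K_{1_\p}}kg\sim f_i\ \text{ on }\cU_i[r,r].
\]
The auxiliary sections are $g$, its translates, and the summands of these two negligible differences. Applying Frobenius, we get $g_{(n)}\sim f_{i,(n+1_\p)}$ at the inner radii. At the outer radii we get $\sum_{k\in K_n/K_{n+1_\p}}k\,g_{(n)}\sim f_{i,(n)}$.

A negligible section contributes nothing to the residue. Indeed, if the $i$-th entry of $\cB_c$ extends over the disc in a coordinate $\tau\in\Sigma_i$, then so does $\sigma_{n'}^*\cB_c$, and Lemma \ref{l:res} applies. The two other entries and $\sigma_{n'}$ are $K_n$-invariant. So the residue for $f_{i,(n)}$ is $q_\p$ times the residue for $g_{(n)}$ along the outer torus. By Lemma \ref{l:res} we can move to the inner torus, one coordinate at a time. There we replace $g_{(n)}$ by $f_{i,(n+1_\p)}$. Since $d_{n+1_\p}=q_\p d_n$, the lemma follows.
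\end{proof}

\begin{prop}\label{p:limit}
If every $c_\p$ is admissible, then $L_n(c)$ converges to an element $L(c)\in A$ as all $n_\p\to\infty$. If moreover there is a prime $\p_1$ with $c_{\p_1,j}=0$ for all $|j|\le J_{\p_1}$, then $L(c)=0$.
\end{prop}

\begin{proof}
The implied constants below are independent of $n$. By \eqref{e:frob},
\[
D_i^jD_{i-1}^{\mm-j'}f_{i,(n)}=\prod_{\ty(\p)=i}\Big(\ba_{i,\p}^{-1}\prod_{\tau\in\Sigma_\p}\tau(\varpi_\p)^{j_\tau}\varphi_\p^*\Big)^{n_\p}D_i^jD_{i-1}^{\mm-j'}f_i.
\]
Pull-back by $\varphi_\p$ is an isometry. So the term of index $j$ in $\cB_n$, and in each of its $E$-derivatives, has norm
\begin{equation}\label{e:term}
\ll\prod_\p|\varpi_\p|^{n_\p(|j_\p|-h_\p)}\qquad\text{on }\Theta_n.
\end{equation}
Let $I$ be a set of unbalanced primes, and choose $\tau_\p\in\Sigma_\p$ for each $\p\in I$. By admissibility, only terms with $|j_\p|\ge J_\p$ for all $\p\in I$ occur in $\prod_{\p\in I}E_{\tau_\p}\cB_n$.

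Consider the mixed difference $\partial_IL_n=\sum_{I'\subset I}(-1)^{|I\smallsetminus I'|}L_{n+1_{I'}}(c)$, where $1_{I'}=\sum_{\p\in I'}1_\p$. Put $\bar n=n+\underline1$. By Lemma \ref{l:depth},
\[
\partial_IL_n=d_{\bar n}\Res\Big(\sum_{I'\subset I}(-1)^{|I\smallsetminus I'|}\sigma_{n+1_{I'}}^*\cB_{\bar n}\Big).
\]
Each $\bar N$-orbit in $\Theta_{\bar n}$ is a polydisc $\{|u_{\tau,\bar n}|\le R_{\tau,\bar n}\}$. The coordinates at $\Sigma_\p$ of the point $\sigma_{n+1_{I'}}$ depend only on whether $\p\in I'$. By \eqref{e:sigma}, these points lie in the polydisc that is smaller by a factor $|p|$. For a function $f$ on a disc of radius $R'$, the inequality $|p|^l\le|l|$ gives
\[
|f(u)-f(0)|\le R'\,\|df/du\|\qquad\text{for }|u|\le|p|R'.
\]
Here $\partial/\partial u_{\tau,\bar n}=E_\tau$. Applying this once for each $\p\in I$, we bound the alternating sum by the maximum, over the choices of the $\tau_\p$, of
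\[
\prod_{\p\in I}R_{\tau_\p,\bar n}\cdot\Big\|\prod_{\p\in I}E_{\tau_\p}\cB_{\bar n}\Big\|.
\]
Together with \eqref{e:term} and Proposition \ref{p:growth}, this gives
\begin{equation}\label{e:mixed}
\|\partial_IL_n\|\ll\prod_{\p\in I}\big(\Lambda|\varpi_\p|^{J_\p+1-h_\p}\big)^{n_\p}\prod_{\p\notin I}\big(\Lambda|\varpi_\p|^{-h_\p}\big)^{n_\p}.
\end{equation}

Since $J_\p+1>h_\p$, we can choose $\Lambda>1$ with $\Lambda|\varpi_\p|^{J_\p+1-h_\p}<1$ for all $\p$. Telescoping in each variable gives
\[
L_n(c)=\sum_I\sum_{n'}\partial_IL_{n'},
\]
where $n^0_\p\le n_\p'<n_\p$ for $\p\in I$, and $n'_\p=n^0_\p$ for $\p\notin I$. By \eqref{e:mixed} these series converge.

Under the last hypothesis, only terms with $|j_{\p_1}|\ge J_{\p_1}+1$ occur in $\cB_n$. So for $\p_1\notin I$, the factor of \eqref{e:mixed} at $\p_1$ improves to $(\Lambda|\varpi_{\p_1}|^{J_{\p_1}+1-h_{\p_1}})^{n_{\p_1}}$. Telescoping only in the other variables shows that $L_n(c)\to0$.
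\end{proof}

\begin{defi}\label{d:L}
The \emph{triple product $p$-adic $L$-function} in the chamber $\ty$ is
\[
\cL_p^\ty(\mu_1,\mu_2,\mu_3)=\fD^{-1}L\big((\fD_\p\,c_\p^{\rm RC})_\p\big).
\]
\end{defi}

The element $L(c)$ is multilinear in the $c_\p$, and it commutes with base change in $A$. After a base change the slopes, and hence the $J_\p$, may drop. By the second assertion of Proposition \ref{p:limit}, truncating \eqref{e:RC} at the smaller degrees gives the same function. If $P$ has small slope, restrict to an affinoid neighbourhood of $P$ on which the slopes are constant. The new $\fD$ does not vanish at $P$. This proves Theorem \ref{t:main}(i).

\subsection{Local factors}
The following computation is a variant of those in \cite{DR} and \cite[\S3.3]{BM}. Fix $\p\mid p$ and drop it from the notation. Let $\pi_1,\pi_2,\pi_3$ be irreducible unramified principal series of $\GL_2(F_\p)$ whose central characters $\omega_i$ have trivial product. Let $v_i^\circ$ be spherical vectors, $\ell$ an invariant trilinear form, and $\ell^\circ=\ell(v_1^\circ\otimes v_2^\circ\otimes v_3^\circ)$. We have $\alpha_i\beta_i=q\,\omega_i(\varpi)$, so $\prod_i\alpha_i\beta_i=q^3$.

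Put $V=q^{-1}\diag(\varpi^{-1},1)$. On vectors fixed by $\nn(\cO_\p)$ we have $UV=1$ and $VU=\av$. For $l\ge1$ put
\begin{equation}\label{e:stab}
v_i=(1-\beta_iV)v_i^\circ,\qquad v_{i,l}^*=\alpha_i^{-l}\mat01{\varpi^l}0v_i.
\end{equation}
These vectors span the $\alpha_i$-eigenspaces of $U$ and of $U^*$ at level $K_0(\p^l)$. We have $v^*_{i,l+1}=\alpha_i^{-1}\delta\,v^*_{i,l}$, and the trace of this vector to level $K_0(\p^l)$ is $v^*_{i,l}$. So for $w\in\pi_1\otimes\pi_2$ fixed by $K_0(\p^l)$, the number
\[
\lambda(w)=[\GL_2(\cO_\p):K_0(\p^l)]\cdot\ell(w\otimes v^*_{3,l})
\]
does not depend on $l$.

\begin{lemma}\label{l:local}
Let $\cE^{(3)}$ and $\cE^{(0)}$ be the Euler factors for the types $3$ and $0$, and let $U$ act diagonally on $\pi_1\otimes\pi_2$. Then
\[
\lambda\big((1-\av)v_1\otimes v_2\big)=\cE^{(3)}\ell^\circ,\qquad\lambda\big((1-(\alpha_1\alpha_2)^{-1}U)(v_1\otimes v_2)\big)=\cE^{(0)}\ell^\circ.
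\]
\end{lemma}

\begin{proof}
The transpose of $U$ on $\pi_3$ is $\omega_3(\varpi)^{-1}U^*$. Hence $\lambda(Uw)=q\beta_3^{-1}\lambda(w)$. Put $\theta=\beta_3q^{-2}$. From $U(Vv\otimes v')=q^{-1}v\otimes Uv'$ and the symmetric identity, we get
\[
\lambda(Vv\otimes v')=\theta\,\lambda(v\otimes Uv'),\qquad\lambda(v\otimes Vv')=\theta\,\lambda(Uv\otimes v').
\]
Since $Uv_2^\circ=\alpha_2v_2+\beta_2v_2^\circ$, it follows that
\begin{gather*}
\lambda(v_1\otimes v_2)=(1-\beta_1\alpha_2\theta)\,\lambda(v_1^\circ\otimes v_2)=(1-\alpha_1\beta_2\theta)\,\lambda(v_1\otimes v_2^\circ),\\
(1-\beta_1\beta_2\theta)\,\lambda(v_1^\circ\otimes v_2^\circ)=\lambda(v_1\otimes v_2^\circ)+\beta_1\alpha_2\theta\,\lambda(v_1^\circ\otimes v_2).
\end{gather*}
Put $\cE'=(1-\beta_1\alpha_2\theta)(1-\alpha_1\beta_2\theta)(1-\beta_1\beta_2\theta)$. Eliminating the mixed terms gives
\[
\cE'\,\lambda(v_1^\circ\otimes v_2^\circ)=(1-\alpha_1\beta_1\alpha_2\beta_2\theta^2)\,\lambda(v_1\otimes v_2)=\Big(1-\frac{\beta_3}{q\alpha_3}\Big)\lambda(v_1\otimes v_2).
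\]
The trace of $v^*_{3,1}=\alpha_3^{-1}(\delta v_3^\circ-q^{-1}\beta_3v_3^\circ)$ to $\GL_2(\cO_\p)$ is $(1-\beta_3/q\alpha_3)\,v_3^\circ$. This factor is non-zero because $\pi_3$ is irreducible. Therefore $\lambda(v_1\otimes v_2)=\cE'\ell^\circ$.

As $(1-\av)v_1=(1-\alpha_1V)v_1$, the first modification multiplies this value by $1-\alpha_1\alpha_2\theta$. The second multiplies it by $1-q/(\alpha_1\alpha_2\beta_3)=1-\beta_1\beta_2\alpha_3q^{-2}$.
\end{proof}

\subsection{Interpolation formula}
Let $P$ be a classical point in the chamber, such that the $\pi_i$ are unramified at $p$. The exponents $m_\tau$ of $\mm(P)$ and the exponents of the $\mm_i(P)$ are then non-negative integers. Let $\Delta^\alg$ be the polynomial given by the formula for $\Delta$, without the extension by zero. Put $\cR_i^m=\prod_{\tau\in\Sigma_i}\cR_\tau^{m_\tau}$.

There is a unique $\GL_2(\cO)$-invariant form $\Phi_i^\circ$ from which $\Phi_i$ is obtained by \eqref{e:stab} at every $\p$. We use $v_i$ where $T_{i,\p}$ is a multiple of $U_\p$. We use $v^*_{i,l}$, with $K_\p=K_0(\p^l)$, where it is a multiple of $U^*_\p$. Define
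\begin{equation}\label{e:period}
\Psi=(\cR_3^m\Phi_1^\circ\otimes\cR_1^m\Phi_2^\circ\otimes\cR_2^m\Phi_3^\circ)(\Delta^\alg),\qquad I(P)=\int_{\A_F^\times B^\times\backslash B_\A^\times}\Psi(g,g,g)\,dg.
\end{equation}
When $\Psi$ is a pure tensor, Ichino's formula \cite{Ic} for the unitary twists of the $\pi_i$ reads
\begin{equation}\label{e:ichino}
\frac{|I(P)|^2}{\langle\Psi,\Psi\rangle}=\frac{\zeta_F(2)^2}{8}\cdot\frac{L(\frac12,\Pi_1\times\Pi_2\times\Pi_3)}{\prod_iL(1,\Pi_i,\mathrm{Ad})}\cdot\prod_{v\nmid p}I_v.
\end{equation}
Here the $L$-functions are complete, and $I_v$ is the normalised integral of the matrix coefficient of the unit vector along $\Psi_v$. The local measures have the Tamagawa measure as product, and give volume $1$ to $\mathrm{PGL}_2(\cO_v)$ at $p$ and at almost all $v$.

\begin{thm}\label{t:interpolation}
If $P$ has small slope, then
\[
\cL_p^\ty(\mu_1,\mu_2,\mu_3)(P)=\Big(\prod_{\p\mid p}\cE_\p(P)\Big)\cdot I(P).
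\]
\end{thm}

\begin{proof}
Specialise everything at $P$, so that $A=\C_p$ and $\fD\ne0$.

\emph{The full bracket.} Let $c_{\p,j}$ be given by the formula \eqref{e:RC} when $j_\tau\le m_\tau$ for all $\tau\in\Sigma_\p$, and let it be zero otherwise. This makes sense because $m_\tau\le k_{i,\tau}-2$. This system agrees with $c_\p^{\rm RC}$ in degrees at most $J_\p$, and \eqref{e:defect} vanishes for every $j$. By Proposition \ref{p:limit}, the value to be computed is $\lim_nL_n(c)$. Now $\cB_n$ is killed by all the $E_\tau$, so $\sigma_n^*\cB_n=\cB_n$.

Let $\cB^\alg:[\cV_1^\alg]\times[\cV_2^\alg]\times[\cV_3^\alg]\to\Omega^s$ be defined like $\cB_c$, using $\Delta^\alg$ and the ordinary powers $D^{m-j}$. It is an algebraic trilinear differential operator on the whole of $X$, compatible with the Hecke action. Hence it induces cup products in cohomology, with or without supports.

\emph{Comparison of the two brackets.} They differ in two ways. First, Proposition \ref{p:calculus} gives
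\[
D_i^{\mm-j}=D_i^{m-j}\prod_{\ty(\p)=i}(1-\av_\p).
\]
Second, for $\p$ balanced let $1_{\p,b}$ be the characteristic function of the vectors proportional to $(1,-b)$ modulo $\p$. Then
\[
\Delta=\Delta^\alg\prod_{\ty(\p)=0}\Big(1-\sum_{b\bmod\p}1_{\p,b}\otimes1_{\p,b}\otimes1\Big).
\]
Let $i\in\{1,2\}$. For $v\in\cV_i^\alg$ we have $(1_{\p,b}v)_{b'}=0$ if $b'\ne b$. We also have $(1_{\p,b}v)_b=v_b$ and $g_bv_b=\kappa_i'(\varpi_\p)v$. Hence, along $\zeta=1$,
\[
(T_{i,\p}f_i)(1_{\p,b}v)=\kappa_i'(\varpi_\p)\,(g_bf_i^\alg)(v).
\]
Since $T_{i,\p}f_i\sim\kappa_i'(\varpi_\p)\alpha_{i,\p}f_i$, the section $v\mapsto f_i(1_{\p,b}v)$ of $[\cV_i^\alg]$ is equivalent to $\alpha_{i,\p}^{-1}g_bf_i^\alg$. The same argument applies to several balanced primes at once.

Thus $L_n(c)$ is $d_n$ times the residue of $\cB^\alg$ applied to $\prod_\p\mathcal T_\p\,(f_1^\alg\otimes f_2^\alg\otimes f_3^\alg)$, where $\mathcal T_\p$ is the following combination of Hecke translations.
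\begin{itemize}
\item If $\ty(\p)=i\ne0$, it is $(\alpha_{i,\p}^{-1}\delta_\p)^{n_\p}$ on the $i$-th factor and $1-\av_\p$ on the $(i+1)$-st.
\item If $\ty(\p)=0$, it is $1-(\alpha_{1,\p}\alpha_{2,\p})^{-1}\sum_bg_b\otimes g_b\otimes1$.
\end{itemize}

\emph{The cup product.} The translated sections represent the restrictions to $\cU_n$ of the same translates of the classes $\mu_i'$. The three supports meet in $\{|x_\tau|<r_\tau|\varpi_\p|^{n_\p}\text{ for all }\tau\in S\}$, which lies in $\cU_n$. By excision, the residue is the trace of the cup product of these global classes through $\cB^\alg$.

We can now forget the supports and compute with the Dolbeault representatives $\Phi_i$. Each $D_\tau$ becomes $\cR_\tau$. Since $\cR_\tau\Phi_i=0$ for $\tau\in\Sigma_i$, only the term $j=0$ survives, and its coefficient is $1$. Therefore
\[
L_n(c)=d_n\int\prod_{\p\mid p}\mathcal T_\p\,(\cR_3^m\Phi_1\otimes\cR_1^m\Phi_2\otimes\cR_2^m\Phi_3)(\Delta^\alg)(g,g,g)\,dg.
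\]
The integral is an invariant trilinear form at each $\p$, and $d_n$ is the product of the indices in the definition of $\lambda$. We apply Lemma \ref{l:local} at one prime after another, permuting the indices cyclically for the types $1$ and $2$. This gives $L_n(c)=\prod_\p\cE_\p(P)\cdot I(P)$ for every $n\ge n^0$. The theorem follows, and with it Theorem \ref{t:main}(ii).
\end{proof}

\end{document}
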